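\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,eucal,url,cite,slashed}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dK}{{\partial\mathcal{K}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Spin}{\mathrm{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large mass limits on spin manifolds]{A short proof of the large mass
limits for the MIT Bag operator on spin manifolds}
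\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Flamencourt's three theorems on the eigenvalues of
Dirac operators with large piecewise constant masses on a complete spin
manifold. All three follow from one estimate, uniform in the masses, which is
obtained by freezing the coefficients of the first-order operator at the
interface. The argument also gives norm resolvent convergence for the
two-masses operator, and an error of the order of the inverse mass when the
limit is the Dirac operator of the interface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the MIT Bag model \cite{Joh}, a quark is a Dirac field kept inside a compact
region $\K$ by a local boundary condition. Two limits of this model have been
much studied. In the first one, the mass $m$ of the field tends to $-\infty$.
Arrizabalaga, Le~Treust and Raymond \cite{ALTR} showed that in $\RR^3$ the low
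spectrum is then governed by an operator on $\dK$. In the second one, the
boundary condition is replaced by a mass $M$ outside $\K$, and it reappears
when $M\to+\infty$. This was proved in dimension two in \cite{SV} and in
dimension three in \cite{ALTMR}.

Moroianu, Ourmi\`eres-Bonafos and Pankrashkin \cite{MOP} treated both limits in
$\RR^n$ and recognized the effective operator as the square of the intrinsic
Dirac operator of $\dK$. They also considered the joint limit, under the
condition $m/M\to0$. Flamencourt \cite{Fla} removed this condition and carried
the three results over to spin manifolds. Our purpose is to give a simpler
proof of the theorems of \cite{Fla}, whose setting is as follows.

Let $(\N,g)$ be a complete Riemannian spin manifold of dimension $n$, and let
$\K\subset\N$ be a compact $n$-dimensional submanifold with smooth non-empty
boundary and outer unit normal $\nn$. The boundary carries the induced spin
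structure, and $\slashed D^\dK$ is its intrinsic Dirac operator. We view $\N$
as the slice $\N\times\{0\}$ of the product $\mathcal C:=\N\times\RR$, with
unit normal $\nu$. On the restricted spinor bundle
$\bS:=\Sigma\mathcal C_{\vert\N}$, set $D:=\sum_{k=1}^n e_k\cdot\nabla_{e_k}$,
where $(e_k)$ is a local orthonormal frame of $\N$. (This operator is written
$\nu\cdot\mathcal D^\N$ in \cite{Fla}.) For $m,M\in\RR$, the generalized MIT
Bag operator is
\[
A_m:=D+im\,\nu\cdot,\qquad
\dom(A_m):=\{\Psi\in H^1(\bS_{\vert\K}):\ i\,\nu\cdot\nn\cdot\Psi=\Psi
\text{ on }\dK\},
\]
and the two-masses operator $B_{m,M}$ is the closure in $L^2(\bS)$ of
\[
D+i\,(m\mathbf 1_\K+M\mathbf 1_{\K^c})\,\nu\cdot
\]
acting on smooth compactly supported sections.

We write $E_1\le E_2\le\dots$ for the eigenvalues of a non-negative
self-adjoint operator below its essential spectrum, repeated according to
multiplicity. The first theorem concerns a large negative mass in the bag.

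\begin{theorem}\label{main1}
Let $j\in\NN$. As $m\to-\infty$,
\[
E_j(A_m^2)=E_j\big((\slashed D^\dK)^2\big)+\mathcal O(|m|^{-1}).
\]
\end{theorem}

The second one is the infinite mass limit.

\begin{theorem}\label{main2}
Let $j\in\NN$ and $m\in\RR$. For all large $M$, the operator $B_{m,M}^2$ has
at least $j$ eigenvalues below its essential spectrum, and
$E_j(B_{m,M}^2)\to E_j(A_m^2)$ as $M\to+\infty$.
\end{theorem}

In the third one both masses are large, with no condition on their ratio.

\begin{theorem}\label{main3}
Let $j\in\NN$. There are $\tau_j,C_j>0$ such that, whenever
$\min(-m,M)\ge\tau_j$, the operator $B_{m,M}^2$ has at least $j$ eigenvalues
below its essential spectrum, and
\[
\Big|E_j(B_{m,M}^2)-E_j\big((\slashed D^\dK)^2\big)\Big|
\le\frac{C_j}{\min(-m,M)}.
\]
\end{theorem}

These are \cite[Theorems 1.1--1.3]{Fla}, with error bounds added to the first
and the third. As in \cite{Fla}, nothing is assumed on the curvature of $\N$
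at infinity.

The proofs in \cite{MOP,Fla} start from the quadratic forms of the squared
operators. They expand the metric to second order at $\dK$, compute eigenvalue
asymptotics for one-dimensional Robin problems, and then, for each theorem,
prove an upper bound with test functions and a lower bound by bracketing and
monotone convergence. We know of no other proof of Theorems~\ref{main1}
and~\ref{main3} in this generality. For Theorem~\ref{main2} there are also
resolvent proofs in Euclidean space. A short one in the plane \cite{BCLTS}
takes as input the self-adjointness of $A_m$ and a lower bound from \cite{SV}.
Poincar\'e--Steklov operators are used in $\RR^3$ in \cite{BBZ}, and for a
class of non-smooth domains of $\RR^n$ in \cite{BKMP}. These works give rates
in $M$, which we do not pursue.

Our proof works with the first-order operator. Near $\dK$ it is the sum of a
normal operator, which carries the masses, of a tangential Dirac operator, and
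of a remainder. The first two anticommute. The remainder is tangential,
vanishes on $\dK$ and does not contain the masses, so it can be absorbed on a
fixed collar. This gives an estimate valid for all $m$ and $M$
(Proposition~\ref{uniform}). Together with one integration by parts on a
half-line, it leads to Theorems~\ref{main2} and~\ref{main3}, and to the
self-adjointness of $A_m$. Theorem~\ref{main1} is then an iterated limit. The
only curvature term to be computed is the mean curvature of $\dK$, and no
theory of elliptic boundary problems is used.

Several ingredients come from earlier work. The normal form of
Lemma~\ref{normalform} is standard in the study of boundary value problems,
see B\"ar and Ballmann \cite{BB}. The exponential profile of
section~\ref{OneDim} is the zero mode of Jackiw and Rebbi \cite{JR}. Localizing
a Dirac operator by a large anticommuting potential, and comparing it with an
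operator on a submanifold through a transverse ground state, is the method of
Witten \cite{Wit} and of Bismut and Lebeau \cite{BL}. Witten localization was
applied to mass jumps with a product collar in \cite{FFMOYY}, and the edge
modes on round circles and spheres were computed in \cite{AF}. Resolvents in
different Hilbert spaces are compared as in Post \cite{Pos}. Finally,
Lemma~\ref{inside} is an analogue of the planar bound of \cite{SV} used in
\cite{BCLTS}. Our contribution is to combine these ideas into one argument
which is uniform in the two masses.

\subsection*{Organization of the paper}
Section~\ref{Notations} lists the textbook facts on which we rely, and
section~\ref{Operators} introduces the limit operator. The uniform estimate is
proved in section~\ref{Tubular} and the half-line inequality in
section~\ref{OneDim}. Theorems~\ref{main2}, \ref{main3} and~\ref{main1} are
proved in sections~\ref{LargeM}, \ref{LargeMasses} and~\ref{LimitA}
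respectively.

\section{Notations and preliminaries}\label{Notations}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ norms and
products, with the set of integration as a subscript when needed. Operator
norms are also written $\|\cdot\|$. Smooth compactly supported sections are
denoted by $\Gamma_c$. The letter $C$ stands for constants which depend on
neither $m$ nor $M$.

\subsection{Spectral theory}
We will often use the following remark. If $X$ and $Y$ are symmetric operators
which preserve a common domain and anticommute on it, then
\begin{equation}\label{anti}
2\Re\langle Xf,Yf\rangle=\langle(XY+YX)f,f\rangle=0
\end{equation}
for all $f$ in this domain. To pass from resolvents to eigenvalues we use a
standard consequence of the Min-Max principle.

\begin{lemma}\label{minmax}
Let $X$ and $Y$ be self-adjoint operators in Hilbert spaces $\bH_X$ and
$\bH_Y$, where $X$ has compact resolvent. Let $J:\bH_X\to\bH_Y$ be a linear
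isometry and let $j\le\dim\bH_X$. Set
\[
\varepsilon:=\|(Y-i)^{-1}-J(X-i)^{-1}J^*\|,\qquad a:=1+E_j(X^2).
\]
If $4\varepsilon a<1$, then $Y^2$ has at least $j$ eigenvalues below its
essential spectrum, and $|E_j(Y^2)-E_j(X^2)|\le4\varepsilon a^2$.
\end{lemma}

\begin{proof}
The operators $U:=(Y-i)^{-1}$ and $V:=J(X-i)^{-1}J^*$ are contractions, so
$U^*U=(1+Y^2)^{-1}$ and $V^*V=J(1+X^2)^{-1}J^*$ differ by at most
$2\varepsilon$ in norm. The latter is compact, and its $j$-th largest
eigenvalue is $1/a$. Hence the essential spectrum of $U^*U$ lies in
$[0,2\varepsilon]$, and its $j$-th max-min value $\lambda$ satisfies
$|\lambda-1/a|\le2\varepsilon$. In particular $\lambda>1/(2a)>2\varepsilon$, so
$\lambda$ is the $j$-th largest eigenvalue of $U^*U$. Thus
$1+E_j(Y^2)=1/\lambda$, and
$|1/\lambda-a|\le2\varepsilon a/\lambda\le4\varepsilon a^2$.
\end{proof}

\subsection{Dirac operators and Sobolev spaces}
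Clifford multiplication by a vector $v$ is skew-Hermitian, with square
$-|v|^2$. Let $P$ be the Dirac operator of a Dirac bundle (a Hermitian bundle
of Clifford modules with a compatible connection) over a complete manifold
without boundary. We use the following facts, see
\cite[Chapters II and III]{LM}.
\begin{itemize}
\item[(a)] $P$ is essentially self-adjoint on $\Gamma_c$.
\item[(b)] For smooth sections supported in a fixed compact set, one has the
elliptic estimate $\|\Psi\|_{H^1}\le C(\|P\Psi\|+\|\Psi\|)$. The domain of the
closure of $P$ embeds continuously in $H^1_{\mathrm{loc}}$ and contains the
compactly supported $H^1$ sections.
\item[(c)] On a compact smooth domain $\Omega$ with outer normal $\nn$,
sections of class $H^1$ satisfy Green's formula
$\langle P\Psi,\Phi\rangle_\Omega-\langle\Psi,P\Phi\rangle_\Omega
=\langle\nn\cdot\Psi,\Phi\rangle_{\partial\Omega}$.
\end{itemize}
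We also use that on a compact manifold the inclusion $H^1\subset L^2$ is
compact (Rellich's theorem), and that the trace is bounded from $H^1$ to $L^2$
of the boundary.

\section{The operators}\label{Operators}

\subsection{The operators with mass}
Set $\beta:=i\,\nu\cdot$ and $\mu:=m\mathbf 1_\K+M\mathbf 1_{\K^c}$. Since
$\nu$ is parallel, $\bS$ is a Dirac bundle over $\N$ with Dirac operator $D$,
and $\beta$ is a parallel Hermitian involution which anticommutes with $D$. By
(a), and since $\mu$ is bounded, $B_{m,M}=D+\mu\beta$ is self-adjoint with core
$\Gamma_c(\bS)$. We often abbreviate it to $B$, and we denote its graph norm by
\[
\|\Psi\|_B:=\big(\|B\Psi\|^2+\|\Psi\|^2\big)^{1/2}=\|(B\pm i)\Psi\|.
\]

Along $\dK$, set $\gamma:=i\,\nu\cdot\nn\cdot$ and
$\PP_\pm:=(1\pm\gamma)/2$. Then $\gamma$ is a Hermitian involution which
anticommutes with $\nn\cdot$, and
\begin{equation}\label{ngamma}
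\nn\cdot\gamma=\beta.
\end{equation}
The boundary condition of $A_m$ reads $\PP_-\Psi=0$. As $\nn\cdot$ exchanges
the two orthogonal eigenspaces of $\gamma$, Green's formula shows that $A_m$ is
symmetric.

\subsection{The limit operator}
Let $(e_1,\dots,e_{n-1})$ be a local orthonormal frame of $\dK$, and let
$h:=\sum_{k<n}g(\nabla_{e_k}\nn,e_k)$ be the mean curvature. We define
\[
\bG:=L^2(\bS_{\vert\dK}),\qquad \bH:=\PP_+\bG,\qquad
T:=\sum_{k<n}e_k\cdot\nabla_{e_k}-\frac h2\,\nn\cdot,
\]
where $T$ acts in $\bG$ with domain $H^1(\bS_{\vert\dK})$. The next lemma is a
form of the spinorial Gauss formula \cite[Section 2.4]{BH3M}.

\begin{lemma}\label{limit}
The operator $T$ is the Dirac operator of a Dirac bundle over $\dK$. It
anticommutes with $\nn\cdot$ and with $\beta$, hence it commutes with $\gamma$.
Its restriction $L$ to $\bH$ is unitarily equivalent to $\slashed D^\dK$ or to
$-\slashed D^\dK$.
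\end{lemma}

\begin{proof}
Let $n\ge2$. By definition of the product and induced spin structures,
$\bS_{\vert\dK}=P_{\Spin_{n-1}}\dK\times_{\Spin_{n-1}}\Sigma_{n+1}$, where
$\Sigma_{n+1}$ is the spinor module in dimension $n+1$. A local section of
$P_{\Spin_{n-1}}\dK$ lifts a frame $(e_1,\dots,e_{n-1})$, which we complete by
$e_n:=\nn$ and $e_{n+1}:=\nu$. In the corresponding trivialization each
$e_k\cdot$ is a constant matrix $c_k$, and for $X$ tangent to $\dK$
\[
\nabla_X=\partial_X+\frac12\sum_{k<l}g(\nabla_Xe_k,e_l)\,c_kc_l
=\nabla'_X-\frac12(\nabla_X\nn)\cdot\nn\cdot{}.
\]
Here $\nabla'_X$ collects $\partial_X$ and the terms with $l<n$, so $\nabla'$
is induced by the Levi-Civita connection of $\dK$. The terms with $l=n+1$
vanish because $\nu$ is parallel. The symmetry of $X\mapsto\nabla_X\nn$ gives
$\sum_{k<n}e_k\cdot(\nabla_{e_k}\nn)\cdot{}=-h$, whence
\[
T=\sum_{k<n}c_k\nabla'_{e_k}.
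\]
This is a Dirac operator. It anticommutes with $c_n$ and $c_{n+1}$, since these
matrices commute with $\nabla'$.

The space $V:=\ker(ic_{n+1}c_n-1)$ is stable under $c_1,\dots,c_{n-1}$. Since
$c_n$ maps $V$ onto $V^\perp$, its dimension is
$\frac12\dim\Sigma_{n+1}=2^{\lfloor(n-1)/2\rfloor}$. It is therefore an
irreducible Clifford module in dimension $n-1$. So $V$ is unitarily isomorphic
to $\Sigma_{n-1}$, possibly after changing the sign of all of
$c_1,\dots,c_{n-1}$, a change which does not affect the action of
$\Spin_{n-1}$. The induced isomorphism from $\ker(\gamma-1)$ to the spinor
bundle of $\dK$ takes $\nabla'$ to the spin connection, and $L$ to
$\pm\slashed D^\dK$.
\end{proof}

\begin{rem}
If $n=1$, then $\dK$ is finite, $T=0$ and $\ker(\gamma-1)$ has rank one, so the
lemma holds with $\slashed D^\dK=0$. Theorems~\ref{main1} and~\ref{main3} then
make sense for $j\le\#\dK$, and the proofs below apply unchanged.
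\end{rem}

\section{The two-masses operator in tubular coordinates}\label{Tubular}

\subsection{Tubular coordinates}
For small $\delta_0>0$, the map $(x,t)\mapsto\exp_x(t\nn(x))$ identifies
$\dK\times(-2\delta_0,2\delta_0)$ with a neighbourhood of $\dK$ in which
$\K=\{t\le0\}$. Accordingly, we also regard $\mu$ as the function of $t\in\RR$
equal to $m$ on $\RR_-$ and to $M$ on $\RR_+$. The field $\partial_t$ is a unit
normal to the slices $\dK\times\{t\}$. The volume element is
$\phi\,v_\dK\,\dd t$, where $\phi=1$ and $\partial_t\phi=h$ at $t=0$.

We identify $\bS_{(x,t)}$ with $\bS_{(x,0)}$ by parallel transport along the
normal geodesics. Then $\nabla_{\partial_t}$ becomes the ordinary derivative in
$t$. Since $\partial_t$ and $\nu$ are parallel along these geodesics, Clifford
multiplication by them becomes the $t$-independent multiplication by $\nn$ and
$\nu$. The map
\[
\Theta\Psi:=\sqrt\phi\,\Psi
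\]
is unitary from the $L^2$ sections over the collar onto
$L^2((-2\delta_0,2\delta_0),\bG)$. It is given by a smooth bundle isomorphism,
which is the identity at $t=0$.

\begin{lemma}\label{normalform}
On the collar one has
\begin{equation}\label{form}
\Theta(D+\mu\beta)\Theta^{-1}=\nn\cdot Q+T+R_t,\qquad
Q:=\partial_t+\mu\gamma,
\end{equation}
where the $R_t$ are differential operators on $\dK$ independent of $m$ and $M$.
There is $c>0$ such that, for $|t|\le\delta_0$ and $\xi\in\dom(T)$,
\begin{equation}\label{remainder}
\|R_t\xi\|_\dK\le c\,|t|\,\big(\|T\xi\|_\dK+\|\xi\|_\dK\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $D$ in an orthonormal frame made of $\partial_t$ and of vectors tangent
to the slices. As
$\phi^{1/2}\partial_t\phi^{-1/2}=\partial_t-(\partial_t\phi)/(2\phi)$, we get
$\Theta D\Theta^{-1}=\nn\cdot\partial_t+T_t$, where $T_t$ is a first-order
operator on $\dK$ with coefficients smooth in $(x,t)$, and
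$T_0=\sum_{k<n}e_k\cdot\nabla_{e_k}-\frac h2\nn\cdot{}=T$. With
\eqref{ngamma}, this gives \eqref{form} for $R_t:=T_t-T$. The coefficients of
$R_t$ vanish at $t=0$, so $\|R_t\xi\|_\dK\le C|t|\,\|\xi\|_{H^1(\dK)}$ by
compactness. The elliptic estimate for $T$ gives \eqref{remainder}.
\end{proof}

\subsection{An estimate uniform in the masses}
We fix once and for all $\delta:=\min(\delta_0,1/(2c))$ and a smooth function
$\chi:\RR\to[0,1]$, supported in $(-\delta,\delta)$ and equal to $1$ near $0$.
We also view $\chi=\chi(t)$ as a function on $\N$. Every
$\Psi\in\Gamma_c(\bS)$ is split into two pieces,
\begin{equation}\label{pieces}
u:=\Theta(\chi\Psi),\qquad \Phi:=(1-\chi)\Psi,
\end{equation}
and $u$ is extended by zero to all $t\in\RR$. Note that
$u(0)=\Psi_{\vert\dK}$.

\begin{prop}\label{uniform}
For all $m,M\in\RR$ and $\Psi\in\Gamma_c(\bS)$,
\[
\|Qu\|+\|Tu\|+\|D\Phi\|+\|\mu\Phi\|\le C\|\Psi\|_B.
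\]
\end{prop}

\begin{proof}
The commutator $[B,\chi]$ is Clifford multiplication by the gradient of $\chi$,
so $\|B(\chi\Psi)\|+\|B\Phi\|\le C\|\Psi\|_B$.

The operators $D$ and $\mu\beta$ anticommute on smooth sections with compact
support in $\N\setminus\dK$, where $\mu$ is locally constant. Hence
\eqref{anti} gives $\|D\Phi\|^2+\|\mu\Phi\|^2=\|B\Phi\|^2$, which bounds the
last two terms.

By Lemma~\ref{limit}, $T$ anticommutes with the symmetric operators
$\nn\cdot\partial_t$ and $\beta$. Hence \eqref{anti} gives
$\Re\langle\nn\cdot\partial_tu,Tu\rangle=0$, and also
$\Re\langle\beta u(t),Tu(t)\rangle_\dK=0$ for each $t$. Since
$\nn\cdot Q=\nn\cdot\partial_t+\mu(t)\beta$, it follows that
\[
N^2:=\|\nn\cdot Qu+Tu\|^2=\|Qu\|^2+\|Tu\|^2.
\]
Now Lemma~\ref{normalform} and $c\delta\le\frac12$ yield
\[
N\le\|B(\chi\Psi)\|+\tfrac12\big(\|Tu\|+\|u\|\big)
\le\|B(\chi\Psi)\|+\tfrac12N+\tfrac12\|\Psi\|,
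\]
so that $N\le C\|\Psi\|_B$.
\end{proof}

\section{Analysis of the one-dimensional operator}\label{OneDim}

Let $w(t):=e^{-\mu(t)t}$. This function is locally Lipschitz, and $Q(w\xi)=0$
for every $\xi\in\bH$. On a half-line where $w$ decays, $Qu$ controls the
distance from $u$ to these solutions.

\begin{lemma}\label{halfline}
Let $u\in H^1(\RR,\bG)$ and $\xi:=\PP_+u(0)$. If $M>0$, then
\[
M^2\|u-w\xi\|^2_{\RR_+}+M\|\PP_-u(0)\|_\dK^2\le\|Qu\|^2_{\RR_+}.
\]
If $m<0$, the same inequality holds on $\RR_-$ with $|m|$ in place of $M$.
\end{lemma}

\begin{proof}
The function $v:=u-w\xi$ is of class $H^1$ on the half-line considered. It
satisfies $Qv=Qu$ and $v(0)=\PP_-u(0)$. For almost every $t$,
\[
\|Qv\|_\dK^2=\|\partial_tv\|_\dK^2+\mu^2\|v\|_\dK^2
+\mu\,\frac{\dd}{\dd t}\langle\gamma v,v\rangle_\dK.
\]
As $\gamma v(0)=-v(0)$, the integral of the last term is $M\|v(0)\|_\dK^2$ on
$\RR_+$ and $-m\|v(0)\|_\dK^2$ on $\RR_-$.
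\end{proof}

\section{The operator $B_{m,M}$ for a large exterior mass}\label{LargeM}

In this section $m\in\RR$ is fixed, and $C_m$ denotes constants which may
depend on $m$ but not on $M$.

\begin{lemma}\label{inside}
For $M\ge1$ and $\Psi\in\dom(B_{m,M})$,
\[
\|\Psi\|_{H^1(\K)}+\sqrt M\,\|\PP_-\Psi\|_\dK+\sqrt M\,\|\Psi\|_{\K^c}
\le C_m\|\Psi\|_B.
\]
\end{lemma}

\begin{proof}
By density we may take $\Psi\in\Gamma_c(\bS)$. We use the pieces
\eqref{pieces} and the bounds of Proposition~\ref{uniform}. One has
$\|\partial_tu\|_{\RR_-}\le\|Qu\|+|m|\,\|u\|$, and the derivatives of $u$ along
$\dK$ are bounded in $L^2$ by $C(\|Tu\|+\|u\|)$, by the elliptic estimate for
$T$. So $\|\chi\Psi\|_{H^1(\K)}\le C_m\|\Psi\|_B$. The elliptic estimate for
$D$, applied to the smooth section $\mathbf 1_\K\Phi$, gives
$\|\Phi\|_{H^1(\K)}\le C\|\Psi\|_B$. This bounds the first term.

The second term is at most $\|Qu\|$ by Lemma~\ref{halfline}. The same lemma
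gives
\[
\|\Psi\|_{\K^c}\le\|u-w\xi\|_{\RR_+}+\|w\xi\|_{\RR_+}+\|\Phi\|_{\K^c}
\le\frac{\|Qu\|}M+\frac{\|\Psi\|_\dK}{\sqrt{2M}}+\frac{\|\mu\Phi\|}M,
\]
and we conclude with $\|\Psi\|_\dK\le C\|\Psi\|_{H^1(\K)}$.
\end{proof}

Let $J_0:L^2(\bS_{\vert\K})\to L^2(\bS)$ be the extension by zero. Its adjoint
is the restriction to $\K$.

\begin{prop}\label{resM}
The operator $A_m$ is self-adjoint with compact resolvent, and
\[
\big\|(B_{m,M}-i)^{-1}-J_0(A_m-i)^{-1}J_0^*\big\|\longrightarrow0
\quad\text{as }M\to+\infty.
\]
\end{prop}

\begin{proof}
Let $z=\pm i$, let $M_k\to+\infty$, and let $f_k\to f$ weakly in $L^2(\bS)$.
The sections $\Psi_k:=(B_{m,M_k}-z)^{-1}f_k$ have graph norms $\|f_k\|$, which
are bounded. By Lemma~\ref{inside} they are bounded in $H^1(\K)$, and
$\|\PP_-\Psi_k\|_\dK+\|\Psi_k\|_{\K^c}\to0$. Along a subsequence, their
restrictions to $\K$ converge to some $\Psi$, weakly in $H^1$ and strongly in
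$L^2$. The trace and $D$ are bounded from $H^1(\K)$ to the respective $L^2$
spaces, hence weakly continuous. Therefore, along this subsequence,
\begin{equation}\label{subseq}
\Psi\in\dom(A_m),\qquad (A_m-z)\Psi=J_0^*f,\qquad \|\Psi_k-J_0\Psi\|\to0.
\end{equation}

Taking constant sequences $f_k=f$, we see that $A_m\pm i$ are onto. So the
symmetric operator $A_m$ is self-adjoint. Its resolvent is bounded into
$H^1(\K)$ by the closed graph theorem, hence compact in $L^2$.

Suppose that the convergence fails. Then there are $\eta>0$, $M_k\to+\infty$
and unit vectors $f_k$, which we may assume to converge weakly to some $f$,
such that for $z=i$
\[
\|\Psi_k-J_0(A_m-i)^{-1}J_0^*f_k\|\ge\eta .
\]
But along a subsequence both terms converge in norm to
$J_0(A_m-i)^{-1}J_0^*f$, the first by \eqref{subseq} and the second by
compactness. This is a contradiction.
\end{proof}

Theorem~\ref{main2} follows from Proposition~\ref{resM} and
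Lemma~\ref{minmax}.

\begin{rem}
In \cite[Section 3]{Fla}, $A_m$ is constructed as the closure of its
restriction to smooth sections. This is the same operator, because $A_m$ is
closed and the smooth elements of $\dom(A_m)$ are dense in it for the $H^1$
norm. Indeed, on the collar one approximates $\PP_+\Theta\Psi$ by smooth
sections of $\ker(\gamma-1)$, and $\PP_-\Theta\Psi$, whose trace is zero, by
smooth sections vanishing near $\dK$.
\end{rem}

\section{The operator $B_{m,M}$ when both masses are large}\label{LargeMasses}

Let $\tau:=\min(-m,M)>0$, so that $w$ decays on both half-lines. From
$\int_0^\infty t^2e^{-2at}\dd t=\frac1{2a^2}\int_0^\infty e^{-2at}\dd t$ we get
$\|tw\|\le\|w\|/\tau$ in $L^2(\RR)$. Since $\chi=1$ near $0$, we have
$|1-\chi(t)|+|\chi'(t)|\le C|t|$, and so $\|\chi w\|\ge(1-C/\tau)\|w\|$. Hence
there is $\tau_0>0$ such that
\begin{equation}\label{moment}
\|tw\|\le\frac2\tau\,\|\chi w\|\qquad\text{for }\tau\ge\tau_0.
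\end{equation}
We compare $B$ with $L$ through the isometry
\[
J:\bH\to L^2(\bS),\qquad J\xi:=\frac{\Theta^{-1}(\chi w\,\xi)}{\|\chi w\|},
\]
where the right-hand side is extended by zero outside the collar.

\begin{prop}\label{resmM}
For $\tau\ge\tau_0$,
\[
\big\|(B_{m,M}-i)^{-1}-J(L-i)^{-1}J^*\big\|\le C/\tau.
\]
\end{prop}

\begin{proof}
We first show that $J$ almost intertwines $L$ and $B$. Let $\xi\in\dom(L)$.
Then $J\xi$ is a compactly supported $H^1$ section, so it lies in $\dom(B)$.
Since $Q(\chi w\xi)=\chi'w\xi$ and $T\xi=L\xi$, formula \eqref{form} gives
\[
\Theta(BJ-JL)\xi=\frac{w}{\|\chi w\|}\big(\chi'\,\nn\cdot\xi+\chi R_t\xi\big).
\]
By \eqref{remainder}, the bracket has norm at most $C|t|\,\|(L-i)\xi\|_\dK$ in
$\bG$. With \eqref{moment}, we obtain
\begin{equation}\label{intertwine}
\|(BJ-JL)(L-i)^{-1}\|\le C/\tau.
\end{equation}

Next we show that sections of bounded graph norm are close to the range of $J$.
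Let $\Psi\in\Gamma_c(\bS)$, let $u,\Phi$ be as in \eqref{pieces}, and set
$\xi:=\PP_+u(0)$. The section $\Theta^{-1}(\chi w\xi)$ belongs to the range of
$J$, and
\[
\Psi-\Theta^{-1}(\chi w\xi)=\Theta^{-1}\big(\chi(u-w\xi)\big)+(1+\chi)\Phi.
\]
Lemma~\ref{halfline} on both half-lines gives $\|u-w\xi\|\le\|Qu\|/\tau$, and
$\|\Phi\|\le\|\mu\Phi\|/\tau$ because $|\mu|\ge\tau$. As $JJ^*$ is the
orthogonal projection onto the range of $J$, Proposition~\ref{uniform} yields
$\|(1-JJ^*)\Psi\|\le C\tau^{-1}\|(B+i)\Psi\|$. By density this holds on
$\dom(B)$, so $\|(1-JJ^*)(B+i)^{-1}\|\le C/\tau$. Taking adjoints,
\begin{equation}\label{concentrate}
\|(B-i)^{-1}(1-JJ^*)\|\le C/\tau.
\end{equation}

Finally, writing $BJ-JL=(B-i)J-J(L-i)$, we have
\begin{multline*}
(B-i)^{-1}-J(L-i)^{-1}J^*\\
=(B-i)^{-1}(1-JJ^*)-(B-i)^{-1}(BJ-JL)(L-i)^{-1}J^*,
\end{multline*}
and the two terms are bounded by \eqref{concentrate} and \eqref{intertwine}.
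\end{proof}

By Lemma~\ref{limit}, $L$ is self-adjoint with compact resolvent and
$E_j(L^2)=E_j((\slashed D^\dK)^2)$. Theorem~\ref{main3} therefore follows from
Proposition~\ref{resmM} and Lemma~\ref{minmax}.

\section{Asymptotic analysis of the operator $A_m$}\label{LimitA}

It remains to prove Theorem~\ref{main1}. Fix $j\in\NN$ and $m\le-\tau_j$. For
every $M\ge|m|$, Theorem~\ref{main3} gives
\[
\Big|E_j(B_{m,M}^2)-E_j\big((\slashed D^\dK)^2\big)\Big|\le\frac{C_j}{|m|}.
\]
Letting $M\to+\infty$ and using Theorem~\ref{main2}, we conclude that
\[
\Big|E_j(A_m^2)-E_j\big((\slashed D^\dK)^2\big)\Big|\le\frac{C_j}{|m|},
\]
which is the claim. \qed

\end{document}
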